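# A priori bounds and exact multiplicity near the extremal parameter for a singular critical fractional Choquard problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $(-\Delta)^su=u^{-q}+\lambda(|x|^{-\mu}*u^p)u^{p-1}$ in a bounded domain, at the critical exponent $p=\frac{2N-\mu}{N-2s}$, for all $q>0$ and all $0<\mu<N$. Despite the critical growth, every positive weak solution satisfies $\|u\|_\infty\le C\lambda^{-1/(p-1)}$. In convex domains every non-minimal solution has exactly this order. There is a threshold $\Lambda$ with at least two solutions below it, exactly two just below it, exactly one at it, and none above it. This strengthens the global multiplicity theorem of Giacomoni, Goel and Sreenadh and removes its restriction $\mu\le 4s$.

## 1. Introduction

Let $0<s<1$, $N>2s$, $0<\mu<N$ and $q>0$. Let $\Omega\subset\mathbb R^N$ be a bounded $C^2$ domain and $d(x)=\operatorname{dist}(x,\mathbb R^N\setminus\Omega)$. Put
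$$\sigma=N-2s,\qquad 2^*=\frac{2N}{\sigma},\qquad p=\frac{2N-\mu}{\sigma},\qquad\text{so that}\quad \sigma(p-1)=N-\mu+2s .$$
Write
$$Lu(x)=\mathrm{P.V.}\!\int_{\mathbb R^N}\frac{u(x)-u(y)}{|x-y|^{N+2s}}dy,\quad I_ah=|\cdot|^{-a}*h,\quad W(u)=I_\mu(u^p),\quad F(u)=W(u)u^{p-1}.$$
We consider
$$Lu=u^{-q}+\lambda F(u),\quad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ in }\mathbb R^N\setminus\Omega, \tag{$P_\lambda$}$$
with $\lambda>0$. A normalising constant in $L=(-\Delta)^s$ can be absorbed by rescaling $u$ and $\lambda$.

Let $X_0$ and $C_0$ consist of the functions in $H^s(\mathbb R^N)$ and $C(\mathbb R^N)$, respectively, that vanish outside $\Omega$. As in [GGS], a *weak solution* is a function $u\in H^s_{\rm loc}(\Omega)\cap L^{2^*}(\Omega)$, extended by zero, such that:

- $u$ has positive essential infimum on compact subsets of $\Omega$;
- the equation holds in $\mathcal D'(\Omega)$;
- $(u-\varepsilon)^+\in X_0$ for every $\varepsilon>0$.

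Let $\bar u\in C_0$ be the positive solution of $L\bar u=\bar u^{-q}$ (see Lemma 2.3).

### Previous results

The strongest result we know for $(P_\lambda)$ is the main theorem of Giacomoni, Goel and Sreenadh [GGS]. It assumes $\mu\le4s$, that is, $p\ge2$. It gives $\Lambda>0$ such that there are at least two solutions for $\lambda<\Lambda$, at least one for $\lambda=\Lambda$, and none for $\lambda>\Lambda$. These solutions are bounded and comparable to $\bar u$. They lie in $X_0$ exactly when $q(2s-1)<2s+1$.

For $q<1$ and small $\lambda$, two solutions were found by Mukherjee and Sreenadh [MS] when $s=1$, and by Rawat and Sreenadh [RaS] for a class of fractional Kirchhoff problems. The boundedness theorem of [RaS] assumes $\mu<4s$. Related variational results for mixed local and nonlocal operators are in [AnGS, DP]. Adimurthi, Giacomoni and Santra [AGS] applied global bifurcation to singular fractional problems with *subcritical* local perturbations.

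### The new result

**Theorem.** *Let $0<s<1$, $N>2s$, $0<\mu<N$ and $q>0$. There are constants $0<\Lambda_0<\Lambda<\infty$ and $c,C>0$, depending only on $N,s,\mu,q,\Omega$, with the following properties.*

**(a) A priori bound.** *Every weak solution of $(P_\lambda)$ lies in $C_0\cap C^\infty(\Omega)$ and satisfies*
$$\|u\|_\infty\le C\lambda^{-\frac{N-2s}{N-\mu+2s}}. \tag{1.1}$$
*Moreover $1\le u/\bar u\in L^\infty(\Omega)$ and $u-\bar u\in X_0$. For each $\lambda_0>0$, the set of all solution pairs $(\lambda,u)$ with $\lambda\ge\lambda_0$ is compact in $\mathbb R\times C_0$.*

**(b) Number of solutions.** *Problem $(P_\lambda)$ has*

- *at least two weak solutions if $0<\lambda<\Lambda$, one of which is pointwise minimal;*
- *exactly two if $\Lambda_0<\lambda<\Lambda$;*
- *exactly one, $u_\Lambda$, if $\lambda=\Lambda$;*
- *none if $\lambda>\Lambda$.*

**(c) Global branch.** *There is an unbounded connected set of solution pairs in $[0,\Lambda]\times C_0$ that contains $(0,\bar u)$, $(\Lambda,u_\Lambda)$ and at least two solutions for each $\lambda\in(0,\Lambda)$. It is unbounded only as $\lambda\to0$.*

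**(d) Sharpness.** *If $\Omega$ is convex, every non-minimal solution satisfies*
$$\|u\|_\infty\ge c\lambda^{-\frac{N-2s}{N-\mu+2s}}.$$

In the smooth domains of [GGS], $\bar u\in X_0$ if and only if $q(2s-1)<2s+1$ [AGS]. So the Theorem contains the main theorem of [GGS] and extends it to all $\mu\in(0,N)$. To our knowledge, the bound (1.1), the compactness, the two exact counts, (c) and (d) are new for every $\mu$, including $\mu\le4s$. We do not determine the exact number of solutions for $\lambda\le\Lambda_0$.

### Method

The proof is not variational. The singular term forces $u\ge\bar u$, and a positive lower bound prevents concentration in a conformally invariant equation. This is the mechanism of Schoen's $\sup\times\inf$ inequality, proved with moving spheres by Li and Zhang [LZ].

We use pointwise moving spheres in the spirit of Chen, Li and Zhang [CLZ]; see [DFQ] for Hartree terms. Using the Kelvin transform near the boundary goes back to de Figueiredo, Lions and Nussbaum [FLN]. The fixed point and turning point arguments follow the scheme of Amann [Am] and Crandall and Rabinowitz [CR], in a weighted space as in [AGS].

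Uniqueness of extremal solutions is classically proved by averaging two solutions and using convexity, as in [Ma]. Since $F$ need not be convex, we use the geometric mean instead.

Unless stated otherwise, $c$ and $C$ depend only on $N,s,\mu,q,\Omega$.

## 2. Preliminaries

Let $G$ be the Green operator of $L$ in $\Omega$. We use the Hardy–Littlewood–Sobolev (HLS) inequality and the following standard facts.

**(G1)** One has $c\,d(x)^sd(y)^s\le G(x,y)\le C|x-y|^{-\sigma}$ (see [CS, Ku]; for an interval, use the explicit formula). If $f\in L^{2N/(N+2s)}(\Omega)$, $v\in X_0$ and $Lv\le f$ in $\mathcal D'(\Omega)$, then $v\le Gf$.

**(G2)** For some $\alpha>0$, $\|Gf\|_{C^s(\mathbb R^N)}+\|Gf/d^s\|_{C^\alpha(\overline\Omega)}\le C\|f\|_\infty$ [RS].

**(G3)** Let $v\in L^\infty(\mathbb R^N)$ and $Lv=f$ in $\mathcal D'(\Omega)$. Local $C^s$ norms of $v$ are controlled by $\|v\|_\infty$ and local sup norms of $f$. If $v,f\in C^\beta_{\rm loc}$ and $\beta,\beta+2s\notin\mathbb N$, then $v\in C^{\beta+2s}_{\rm loc}$ [Si, RS].

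**Lemma 2.1.** *Let $w\in C(\mathbb R^N)$ be bounded, with $w\le0$ outside a bounded set. If $Lw\le0$ in $\mathcal D'(\{w>0\})$, then $w\le0$.*

*Proof.* Suppose $m=\max w>0$. A sufficiently fine mollification $w_\varepsilon$ attains a positive maximum at a point of the compact set $\{w\ge m/2\}$. There $Lw_\varepsilon>0$. But $Lw_\varepsilon=(Lw)_\varepsilon\le0$ on that set. ∎

In particular, for $u,v\in C_0$ positive in $\Omega$,
$$Lu-u^{-q}\le Lv-v^{-q}\ \text{ in }\mathcal D'(\Omega)\quad\Longrightarrow\quad u\le v. \tag{2.1}$$

**Lemma 2.2.** *The weak solutions of $(P_\lambda)$ are exactly the functions $u\in C_0$, positive in $\Omega$, that solve the equation in $\mathcal D'(\Omega)$. They are smooth in $\Omega$.*

*Proof.* Let $u$ be a weak solution. In this proof constants may depend on $u$ and $\lambda$. By HLS, $F(u)\in L^{2N/(N+2s)}$.

Let $\beta$ be smooth and convex, with $\beta=0$ on $(-\infty,\varepsilon]$ and $0\le\beta'\le1$. Apply the pointwise inequality $L\beta(v)\le\beta'(v)Lv$ to mollifications of $u$, pass to the limit, and then let $\beta\to(\cdot-\varepsilon)^+$. This gives $L(u-\varepsilon)^+\le\varepsilon^{-q}+\lambda F(u)$ in $\mathcal D'(\Omega)$. By (G1),
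$$u\le\varepsilon+G[\varepsilon^{-q}+\lambda F(u)],\qquad\text{and hence}\qquad u\le C+CI_\sigma F(u). \tag{2.2}$$

*Higher integrability.* We use regularity lifting as in [CL]. Define a positive linear operator on functions on $\Omega$ by
$$H_jh=CI_\sigma\big(u^{p-1}I_\mu(u^{p-1}\mathbf 1_{\{u>j\}}h)\big).$$
Then $u\le h_j+H_ju$, where $h_j=C+C_jI_\sigma(u^{p-1})$. We have $u^{p-1}\in L^{2N/(N-\mu+2s)}$. Starting from $h\in L^{2^*}$, Hölder's inequality and HLS produce the successive reciprocal exponents
$$\frac{N-2s}{2N},\quad\frac{2N-\mu}{2N},\quad\frac{\mu}{2N},\quad\frac{N+2s}{2N},\quad\frac{N-2s}{2N}.$$
All lie in $(0,1)$, so all may be decreased by the same small amount. Hence there is $t_0>2^*$ such that $h_j\in L^{t_0}(\Omega)$ and, for large $j$, $H_j$ has norm at most $1/2$ on both $L^{2^*}$ and $L^{t_0}$. Iterating gives $u\le\sum_{n\ge0}H_j^nh_j\in L^{t_0}$.

*Boundedness.* Suppose $u\in L^t$ with $t_0\le t<\infty$. Then $F(u)\in L^m$ whenever
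$$1>\frac1m>\max\Big\{\frac{2p-1}t-\frac{N-\mu}N,\ \frac{p-1}t\Big\}.$$
This maximum is at most $\frac1t+\frac{2s}N-2\eta$, where
$$2\eta=\min\Big\{(2p-2)\Big(\frac1{2^*}-\frac1{t_0}\Big),\ \frac{2s}N-\frac{(p-2)^+}{2^*}\Big\}.$$
Here $\eta>0$ because $1<p<2^*$. By (2.2), $u\in L^\infty$ if $1/t\le\eta$. Otherwise $u\in L^{t'}$ with $1/t'=1/t-\eta$. Thus $u$ is bounded after finitely many steps.

*Conclusion.* If $u$ is bounded and in $C^\beta_{\rm loc}(\Omega)$, so is $W(u)$, as one sees by splitting $u^p$ with a cutoff. So (G3) gives $u\in C^\infty(\Omega)$. By (2.2) and (G2), $u\le\varepsilon+C_\varepsilon d^s$ for every $\varepsilon$, so $u\in C_0$.

Conversely, a positive distributional solution in $C_0$ is smooth in $\Omega$ by the same argument. Then $(u-\varepsilon)^+$ is Lipschitz with compact support in $\Omega$, and so belongs to $X_0$. ∎

Fix $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$, $\chi(0)>0$ and $L\chi\le1$.

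**Lemma 2.3.** *For $0\le f\in L^\infty(\Omega)$, the equation $Lu=u^{-q}+f$ has a unique solution $Sf\in C_0$ that is positive in $\Omega$. The map $S$ is order preserving. With $\bar u=S0$,*
$$\max\{\bar u,Gf\}\le Sf\le\bar u+Gf,\qquad \bar u\ge cd^s,\qquad \bar u^{-q}\le Cd^{-2s}. \tag{2.3}$$

*Proof.* Schauder's theorem and (G2) give $u_j\in C_0$ with $u_j=G[(u_j^++1/j)^{-q}+f]$. By Lemma 2.1,
$$u_j\le\varepsilon+(\varepsilon^{-q}+\|f\|_\infty)G1\quad\text{for every }\varepsilon>0.$$
So the $u_j$ are uniformly bounded, and hence bounded below by a fixed positive multiple of $G1$. By these bounds and (G3), a subsequence converges uniformly to a solution.

Uniqueness, monotonicity and the bounds on $Sf$ follow from (2.1) and Lemma 2.1. Also $\bar u\ge\|\bar u\|_\infty^{-q}G1\ge cd^s$.

Finally, fix $x\in\Omega$, let $t=d(x)$, and put $v=t^{2s/(1+q)}\chi((\cdot-x)/t)$. On $\{v>\bar u\}$ we have $Lv\le t^{-2sq/(1+q)}\le\bar u^{-q}$. Lemma 2.1 gives $\bar u(x)\ge\chi(0)d(x)^{2s/(1+q)}$, which implies the last bound. ∎

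Every solution of $(P_\lambda)$ equals $S(\lambda F(u))$. Therefore
$$\bar u\le u\le\big(1+C\lambda\|u\|_\infty^{2p-1}\big)\bar u. \tag{2.4}$$
Testing $L(u-\bar u)\le\lambda F(u)$ with the compactly supported Lipschitz function $(u-\bar u-\varepsilon)^+$ bounds that function in $X_0$, uniformly in $\varepsilon$. By Fatou's lemma, $u-\bar u\in X_0$.

## 3. The a priori bound

In this section $u$ is a solution of $(P_\lambda)$, and
$$M=\|u\|_\infty,\qquad\Theta=\lambda M^{p-1}.$$
The bound (1.1) says that $\Theta\le C$.

### 3.1. Kelvin transforms

For a centre $z$ and radius $r>0$, put $\Sigma=\{|x-z|>r\}$ and
$$k(x)=\frac r{|x-z|},\quad\omega=1-k^2,\quad x^*=z+k(x)^2(x-z),\quad u^*(x)=k(x)^\sigma u(x^*).$$
The function $u^*$ is continuous, vanishes near $z$, and satisfies $u^*\le Mk^\sigma\le M$ on $\Sigma$.

We have $|x^*-y^*|=k(x)k(y)|x-y|$ and $dy^*=k(y)^{2N}dy$. Since $\sigma p=2N-\mu$, it follows that
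$$W(u^*)(x)=k^\mu W(u)(x^*),\qquad F(u^*)(x)=k^{N+2s}F(u)(x^*).$$
Also $Lu^*(x)=k^{N+2s}(Lu)(x^*)$ [RS, Appendix A]. So wherever $x^*\in\Omega$,
$$Lu^*=k^\theta(u^*)^{-q}+\lambda F(u^*),\qquad\theta=N+2s+q\sigma. \tag{3.1}$$

For $x,y\in\Sigma$ and $a>0$ define
$$Q=\frac{\omega(x)}{1-\omega(x)}\big(|y-z|^2-r^2\big),\qquad K_a(x,y)=|x-y|^{-a}-\big(|x-y|^2+Q\big)^{-a/2}>0 .$$
The kernel $K_a$ is comparable to $|x-y|^{-a}\min\{1,Q/|x-y|^2\}$, with constants depending only on $a$. Hence
$$K_a(x,y)\ge c\,\ell^{-a}\min\Big\{1,\frac{\omega(x)(|y-z|^2-r^2)}{\ell^2}\Big\}\quad\text{if }|x-y|\le\ell, \tag{3.2}$$
$$K_a(x,y)\le C\omega(x)|y-z|^{-a}\quad\text{if }|y-z|\le2|x-y|. \tag{3.3}$$

Direct expansion gives $|x-y^*|^2=k(y)^2(|x-y|^2+Q)$. Let $w=\pm(u-u^*)$, so that $w^*=-w$. Changing variables by inversion in the integrals over $B_r(z)$ gives, for $x\in\Sigma$,
$$W(u)(x)-W(u^*)(x)=\int_\Sigma K_\mu(x,y)\big(u^p-(u^*)^p\big)(y)\,dy. \tag{3.4}$$
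If $w$ is smooth near $x$, the same substitution gives
$$Lw(x)=\mathrm{P.V.}\!\int_\Sigma(w(x)-w(y))K_{N+2s}(x,y)\,dy+b(x)w(x), \tag{3.5}$$
where
$$b(x)=\int_{B_r(z)}|x-y|^{-N-2s}dy+\int_\Sigma(|x-y|^2+Q)^{-\frac{N+2s}2}dy.$$

### 3.2. A continuation lemma

Fix $z$. We use two settings.

- **(+)** $w=u-u^*$. The set $E$ is either empty or $\{|y-z|>R_0\}$. In the latter case only radii $r<R_0$ are considered.
- **(−)** $w=u^*-u$ and $E=\emptyset$.

Call $r$ *good* if $w\ge0$ on $\Sigma\setminus E$. The good radii form a relatively closed set. The function $w$ vanishes on $\partial\Sigma$ and at infinity. So if $r$ is not good, $w$ attains a negative minimum $-m$ over $\Sigma\setminus E$ at some point $x$. At such a point define
$$\mathrm{Gain}=\int_{\Sigma\setminus E}w^+(y)K_{N+2s}(x,y)\,dy,$$
$$\mathrm{Loss}=\begin{cases}\displaystyle\int_E\big[u^*(y)K_{N+2s}(x,y)+\Theta\,u^*(y)^pK_\mu(x,y)\big]dy&\text{in setting }(+),\\[2mm] (1-k(x)^\theta)\,u^*(x)^{-q}&\text{in setting }(-).\end{cases}$$

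**Lemma 3.1.** *Let $\bar r>0$ be good. There is no sequence of non-good radii $r_j\to\bar r$ whose minimum points satisfy*
$$x_j,x_j^*\in\Omega\qquad\text{and}\qquad\mathrm{Gain}-\mathrm{Loss}\ge\gamma\,\omega(x_j)$$
*with $\gamma>0$ independent of $j$.*

*Proof.* Suppose there is such a sequence. Below, $C'$ may depend on $u,\lambda,z,\bar r$, but not on $j$. Since $\bar r$ is good and the $x_j$ are bounded, continuity gives $m_j\to0$.

Drop the index $j$ and write $w=v_1-v_2$ with $\{v_1,v_2\}=\{u,u^*\}$. Then $0<v_1(x)<v_2(x)\le M$. By (3.1) and (3.4), at $x$,
$$\begin{aligned}Lw={}&\big[v_1^{-q}-v_2^{-q}+\lambda W(v_1)(v_1^{p-1}-v_2^{p-1})\big]\\&+\lambda v_2^{p-1}\int_\Sigma K_\mu\,(v_1^p-v_2^p)\,dy\ \pm\ (1-k^\theta)(u^*)^{-q}.\end{aligned}$$

For $0\le\alpha\le\lambda\|W(u)\|_\infty$, the derivative of $t^{-q}+\alpha t^{p-1}$ is
$$t^{-q-1}\big(-q+\alpha(p-1)t^{p+q-1}\big).$$
This is bounded above on $(0,M]$, uniformly in $\alpha$, even when $p<2$. So the bracket is at least $-C'm$.

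On $\Sigma\setminus E$ we have $v_1^p-v_2^p\ge-pmv_2^{p-1}$. Also $\int_\Sigma|x-y|^{-\mu}v_2^{p-1}dy\le C'$, because $v_2^{p-1}\le C'(1+|y|)^{-(N-\mu+2s)}$. Thus the integral term is at least
$$-C'm-\Theta\int_E(u^*)^pK_\mu\,dy.$$

On the other hand, $w+m\ge w^+$ on $\Sigma\setminus E$, and $w+m\ge-u^*$ on $E$. So (3.5) gives
$$Lw(x)\le-b(x)m-\mathrm{Gain}+\int_Eu^*K_{N+2s}\,dy.$$
Combining these inequalities,
$$b(x_j)m_j+\gamma\,\omega(x_j)\le C'm_j .$$
Hence $b(x_j)\le C'$ and $\omega(x_j)\to0$. The latter says that $\operatorname{dist}(x_j,B_{r_j}(z))\to0$, which forces $b(x_j)\to\infty$. This is a contradiction. ∎

### 3.3. Near the boundary

**Lemma 3.2.** *There is $\rho=\rho(\Omega)>0$ such that every solution satisfies*
$$M\le2^{\sigma/2}\max_{\{d\ge\rho\}}u,\qquad\int_\Omega F(u)\le C\int_{\{d\ge\rho\}}F(u).$$

*Proof.* The signed distance is $C^2$ near $\partial\Omega$. Take $\rho$ small, with $18\rho<\operatorname{diam}\Omega$. For $\xi\in\partial\Omega$ with outer normal $\nu$, let $z=\xi+\rho\nu$. Taylor's formula for the signed distance gives
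$$\nabla d(y)\cdot(y-z)=\rho+d(y)+O(\rho^2)>0\qquad\text{for }y\in\Omega\cap B_{9\rho}(z).$$
So a ray from $z$ that has entered $\Omega$ stays in $\Omega$ until it leaves $B_{9\rho}(z)$.

Let $r\le3\rho$, $x\in\Sigma$ and $x^*\in\Omega$. Then $|x^*-z|>\rho$, so $|x-z|<9\rho$, and therefore $x\in\Omega$.

Use setting (+) with $E=\emptyset$, so that $\mathrm{Loss}=0$. Radii $r\le\rho$ are good, since then $u^*=0$ on $\Sigma$. For a non-good $r\le3\rho$, the minimum point has $u^*(x)>0$, so $x^*,x\in\Omega$. On a fixed closed ball in $\Omega\setminus\overline{B_{9\rho}(z)}$ we have $w=u>0$. By (3.2), $\mathrm{Gain}\ge\gamma\omega(x)$ with $\gamma>0$ independent of $r$. Lemma 3.1 shows that every $r\le3\rho$ is good.

For $0<t<\rho$ put $x_1=\xi-t\nu$, $x_2=\xi-(t+\rho)\nu$ and $r^2=(\rho+t)(2\rho+t)$. Then $r<3\rho$, $x_2^*=x_1$ and $k(x_2)^2\ge1/2$. Since $u\ge u^*$ on $\Sigma$, (3.4) gives $F(u)\ge F(u^*)$ there. Therefore
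$$u(x_1)\le2^{\sigma/2}u(x_2),\qquad F(u)(x_1)\le2^{(N+2s)/2}F(u)(x_2).$$
The map $x_1\mapsto x_2$ is a diffeomorphism from $\{0<d<\rho\}$ onto $\{\rho<d<2\rho\}$, with Jacobian bounded away from zero. Both claims follow. ∎

### 3.4. Proof of (1.1)

We may assume $\Theta\ge1$. Put $\delta=\rho/8$ and $c_0=\min_{\{d\ge\delta\}}\bar u$, so that $M\ge c_0>0$. For a small constant $\varepsilon\in(0,1)$, define $\kappa$ and $R$ by
$$\kappa=\varepsilon\,\Theta^{-1/p},\qquad R^\sigma M=\kappa .$$
We require $\varepsilon$ to be so small that $R\le\delta/2$ and $\varepsilon\delta^{-\sigma}\le c_0/2$.

**Step 1.** *Let $d(z)\ge4\delta$. In setting (+) with $E=\{|y-z|>3\delta\}$, every $r\le R$ is good.*

We have $u\ge c_0$ on $\overline{B_{3\delta}(z)}$. Since $u$ is smooth and positive near $z$, there is $t_0>0$ such that $t\mapsto t^{\sigma/2}u(z+te)$ increases on $(0,t_0]$ for every unit vector $e$. This gives $w\ge0$ for $r<|y-z|\le t_0$. For $t_0\le|y-z|\le3\delta$ and small $r$, we have $u^*\le(r/t_0)^\sigma M\le c_0$. So small radii are good.

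For every $r\le R$ we have $u^*(y)\le\kappa|y-z|^{-\sigma}$. Hence $w\ge c_0/2$ on the annulus $\{\delta\le|y-z|\le3\delta\}$. If $r$ is not good, its minimum point therefore satisfies $|x-z|<\delta$, and $x,x^*\in\Omega$.

Integrating over this annulus and using (3.2) with $\ell=4\delta$ gives $\mathrm{Gain}\ge c_1\omega(x)$. By (3.3) and the identities $\sigma+N+2s=\sigma p+\mu=2N$,
$$\mathrm{Loss}\le C\omega(x)(\kappa+\Theta\kappa^p)\int_E|y-z|^{-2N}dy\le C_1(\varepsilon+\varepsilon^p)\,\omega(x).$$
The constants $c_1,C_1$ do not depend on $u,\lambda,z,r,\varepsilon$. Fix $\varepsilon$ so that also $C_1(\varepsilon+\varepsilon^p)\le c_1/2$. Lemma 3.1 now proves Step 1.

**Step 2.** By Lemma 3.2, there is $x_0$ with $d(x_0)\ge\rho$ and $u(x_0)\ge2^{-\sigma/2}M$. Given $y\in B_{R/2}(x_0)\setminus\{x_0\}$, choose
$$z=x_0-\frac R2\,\frac{y-x_0}{|y-x_0|},\qquad r^2=|x_0-z|\,|y-z|.$$
Then $d(z)\ge4\delta$, $r<|y-z|<R$, $y^*=x_0$ and $k(y)^2\ge1/2$. Step 1 gives $u(y)\ge2^{-\sigma}M$. Consequently
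$$Lu\ge\lambda F(u)\ge h:=c\lambda M^{2p-1}R^{N-\mu}\quad\text{in }B_{R/2}(x_0).$$
By Lemma 2.1, $u\ge h(R/2)^{2s}\chi(2(\cdot-x_0)/R)$. Evaluating at $x_0$ and dividing by $M$ gives
$$C\ge\lambda M^{2p-2}R^{\sigma(p-1)}=\Theta\kappa^{p-1}=\varepsilon^{p-1}\Theta^{1/p}.$$
Thus $\Theta\le C$. ∎

## 4. The solution set

### 4.1. A monotone compact fixed point problem

Let $Y$ be the Banach algebra of bounded continuous functions on $\Omega$, with sup norm $\|\cdot\|$. Let $P$ be its cone of nonnegative functions. Write $g\gg0$ if $\inf g>0$. For $g\in P$ and $\phi\gg0$ define
$$\mathcal U(g)=\frac{S(\bar u^{p-1}g)}{\bar u},\qquad\mathcal N(\phi)=\phi^{p-1}I_\mu(\bar u^p\phi^p),\qquad\mathcal T=\mathcal N\circ\mathcal U.$$
By (2.3), $1\le\mathcal U(g)\in Y$. Since $F(\bar u\phi)=\bar u^{p-1}\mathcal N(\phi)$, the solutions of $(P_\lambda)$ correspond bijectively to the solutions of
$$g=\lambda\mathcal T(g),\qquad g\in P. \tag{4.1}$$
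The correspondence is $u=\bar u\,\mathcal U(g)$ and $g=\lambda\mathcal N(u/\bar u)$. For fixed $\lambda$ it preserves order.

**Lemma 4.1.** *The map $\mathcal T:P\to P$ is order preserving, compact, and Lipschitz on bounded sets, and $\mathcal T(0)\gg0$. It is real analytic on $\{g\gg0\}$. There $\mathcal T'(g)$ is compact, and $\mathcal T'(g)h\gg0$ for every $h\in P\setminus\{0\}$.*

*Proof.* Monotonicity and $\mathcal T(0)\gg0$ are clear. Define
$$\mathcal Ah=G[\bar u^{-q}h]/\bar u,\qquad\mathcal Bh=G[\bar u^{p-1}h]/\bar u.$$
The operator $\mathcal B$ is compact on $Y$, by (G2) and $\bar u\ge cd^s$.

Lemma 2.1 gives $G[\min(\bar u^{-q},j)]\le\bar u$ for every $j$. Let $j\to\infty$ and use (G3). We find that $v=G[\bar u^{-q}h]$ lies in $C_0$, solves $Lv=\bar u^{-q}h$, and satisfies $|v|\le\|h\|\bar u$. So $\mathcal A$ is bounded on $Y$. By Lemmas 2.1 and 2.3, $\mathcal U(g)$ is the unique solution $\phi\gg0$ of
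$$\phi-\mathcal A(\phi^{-q})=\mathcal Bg. \tag{4.2}$$

We claim that
$$\|\psi\|\le2\|\psi+\mathcal A(V\psi)\|\qquad\text{for all }V\in P,\ \psi\in Y. \tag{4.3}$$
Put $\zeta=\psi+\mathcal A(V\psi)$ and
$$w=\bar u(\psi-\zeta-\|\zeta\|)=-G[\bar u^{-q}V\psi]-\|\zeta\|\bar u.$$
On $\{w>0\}$ we have $\psi>0$, and hence $Lw\le0$. Lemma 2.1 gives $\psi\le2\|\zeta\|$. Replacing $\psi$ by $-\psi$ proves (4.3).

Write $\phi_1^{-q}-\phi_2^{-q}=-V(\phi_1-\phi_2)$ with $V\in P$. Then (4.2) and (4.3) give
$$\|\mathcal U(g_1)-\mathcal U(g_2)\|\le2\|\mathcal B(g_1-g_2)\|.$$
So $\mathcal U$ is Lipschitz and compact.

Applying (4.3) to $tV$ for $0\le t\le1$, the method of continuity shows that $\psi\mapsto\psi+\mathcal A(V\psi)$ is invertible. Real powers are analytic on $\{\phi\gg0\}$. So the analytic implicit function theorem, applied to (4.2), shows that $\mathcal U$ is analytic on $\{g\gg0\}$. The map $\mathcal N$ is analytic, and Lipschitz on bounded subsets of $\{\phi\ge1\}$. Also, the derivative of a compact map is compact.

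It remains to prove strict positivity. Let $h\in P\setminus\{0\}$, $\phi=\mathcal U(g)$ and $\psi=\mathcal U'(g)h$. Monotonicity gives $\psi\ge0$. Differentiating (4.2) gives $\psi\ne0$, because $\mathcal Bh\neq0$. Since $\phi\ge1$,
$$\mathcal T'(g)h\ge p\,\phi^{p-1}I_\mu(\bar u^p\phi^{p-1}\psi)\ge p(\operatorname{diam}\Omega)^{-\mu}\int_\Omega\bar u^p\psi>0.\qquad∎$$

### 4.2. Compactness and the threshold

Suppose $\tilde g\in P$ satisfies $\lambda\mathcal T(\tilde g)\le\tilde g$. The iterates of $\lambda\mathcal T$ starting at $0$ increase and stay below $\tilde g$. By compactness they converge, and the limit is the minimal solution $g_\lambda$ of (4.1).

For small $\lambda$ we may take $\tilde g=1$. A solution for one parameter serves as $\tilde g$ for all smaller parameters. So the set of $\lambda>0$ admitting a solution is an interval with endpoints $0$ and some $\Lambda>0$. By (1.1) and $u\ge\bar u$, we have $\Lambda<\infty$.

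By (1.1) and (2.4), the solutions $(\lambda,g)$ with $\lambda\ge\lambda_0>0$ form a bounded set. By Lemma 4.1 this set is compact. This completes the proof of (a). It also shows that a solution exists at $\lambda=\Lambda$.

### 4.3. Uniqueness at $\Lambda$

Suppose $u_1\ne u_2$ both solve $(P_\Lambda)$. They are not proportional. Indeed, $u_2=tu_1$ would give
$$(t-t^{-q})u_1^{-q}=\Lambda(t^{2p-1}-t)F(u_1).$$
The right side is bounded and $u_1^{-q}$ is not, so $t=1$.

Let $v=\sqrt{u_1u_2}$. For $x\in\Omega$ and $t=(u_2(x)/u_1(x))^{1/4}$, expanding the square gives
$$Lv(x)=\frac v2\Big(\frac{Lu_1}{u_1}+\frac{Lu_2}{u_2}\Big)(x)+\frac12\int_\Omega\frac{\big(t\sqrt{u_1(y)}-t^{-1}\sqrt{u_2(y)}\big)^2}{|x-y|^{N+2s}}dy.$$
The last term is at least
$$\gamma=(\operatorname{diam}\Omega)^{-N-2s}\Big[\Big(\int u_1\int u_2\Big)^{1/2}-\int v\Big].$$
Since $u_1,u_2$ are not proportional, $\gamma>0$.

The Cauchy–Schwarz inequality gives $W(v)\le\sqrt{W(u_1)W(u_2)}$. Apply the arithmetic–geometric mean inequality separately to the singular terms and to the Choquard terms. We obtain
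$$Lv\ge v^{-q}+\Lambda F(v)+\gamma\ge v^{-q}+\lambda'F(v)$$
for some $\lambda'>\Lambda$, because $F(v)$ is bounded.

Put $\tilde g=\lambda'\mathcal N(v/\bar u)$. By (2.1), $\mathcal U(\tilde g)\le v/\bar u$, so $\lambda'\mathcal T(\tilde g)\le\tilde g$. Then $(P_{\lambda'})$ has a solution, contradicting the definition of $\Lambda$. ∎

### 4.4. The global branch and the second solution

We use Rabinowitz's continuation theorem [Ra, Theorem 3.2]. It states that if $\mathcal H:[0,\infty)\times Y\to Y$ is continuous and compact, and $\mathcal H(0,\cdot)=0$, then the component of $\{(\lambda,g):g=\mathcal H(\lambda,g)\}$ containing $(0,0)$ is unbounded.

Taking $\mathcal H(\lambda,g)=\lambda\mathcal T(|g|)$ gives an unbounded closed connected set $\mathcal C$ of solutions of (4.1). Split $\mathcal C\cap\{\lambda<\Lambda\}$ into the part $\mathcal C_-$ where $g\le g_\Lambda$ and the remainder $\mathcal C_+$. On $\mathcal C_-$,
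$$g=\lambda\mathcal T(g)\le\frac\lambda\Lambda\,g_\Lambda,\qquad\text{so}\quad g_\Lambda-g\gg0.$$
Hence $\mathcal C_-$ and $\mathcal C_+$ are both open and closed in $\mathcal C\cap\{\lambda<\Lambda\}$.

Fix $\lambda_0\in(0,\Lambda)$. The set $\mathcal C_-\cap\{\lambda<\lambda_0\}$ contains $(0,0)$. The set $\mathcal C_+\cap\{\lambda<\lambda_0\}$ is also nonempty, because $\mathcal C_-$ and $\mathcal C\cap\{\lambda\ge\lambda_0\}$ are bounded.

Each of these two sets is a nonempty proper open subset of the connected set $\mathcal C$, so neither is closed. Thus $\mathcal C_-$ and $\mathcal C_+$ each contain a point with $\lambda=\lambda_0$. This gives two distinct solutions.

Letting $\lambda_0\uparrow\Lambda$ and using compactness and uniqueness gives $(\Lambda,g_\Lambda)\in\mathcal C$. The image of $\mathcal C$ under $(\lambda,g)\mapsto(\lambda,\bar u\,\mathcal U(g))$ is connected, and it is unbounded by (2.4). Together with (1.1), this proves (c).

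### 4.5. Exactly two solutions near $\Lambda$

Put $\mathcal K=\Lambda\mathcal T'(g_\Lambda)$ and $e=\mathcal T(g_\Lambda)\gg0$. The derivative of $g-\lambda\mathcal T(g)$ at $(\Lambda,g_\Lambda)$ is
$$\mathcal D(\nu,h)=h-\mathcal Kh-\nu e.$$
This is a Fredholm operator of index one. We show that its kernel is one-dimensional.

As $\lambda\uparrow\Lambda$, we have $g_\lambda\le g_\Lambda$ and $g_\lambda\to g_\Lambda$. Normalise the vectors $(\Lambda-\lambda,g_\Lambda-g_\lambda)$ to have norm one. Their images under $\mathcal D$ tend to zero. Since $\mathcal K$ is compact, a subsequence converges to a nonzero $(\nu_0,h_0)\in\ker\mathcal D$ with $\nu_0\ge0$ and $h_0\ge0$. By Lemma 4.1,
$$h_0=\mathcal Kh_0+\nu_0e\gg0.$$

The kernel of $I-\mathcal K$ is nontrivial, since otherwise the implicit function theorem would give solutions with $\lambda>\Lambda$. Take any nonzero $h$ in it, with sign chosen so that $\sup h>0$. Let $t$ be maximal with $h_0-th\ge0$. Then $\inf(h_0-th)=0$, while
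$$h_0-th=\mathcal K(h_0-th)+\nu_0e.$$
Strict positivity forces $\nu_0=0$ and $h_0=th$. Thus $\ker(I-\mathcal K)=\mathbb Rh_0$.

Suppose $(1,h)\in\ker\mathcal D$. Let $t\in\mathbb R$ be minimal with $h+th_0\ge0$. Then $h+th_0=\mathcal K(h+th_0)+e\gg0$, contradicting minimality. Therefore $\ker\mathcal D=\mathbb R(0,h_0)$, and $\mathcal D$ is onto.

By the analytic implicit function theorem, the solutions near $(\Lambda,g_\Lambda)$ form an embedded analytic arc $(\lambda(t),g(t))$ passing through that point at $t=0$. By §§4.2–4.3, $\lambda(t)<\Lambda$ for $t\neq0$. Since $\lambda(t)$ is analytic and nonconstant, after shrinking the arc it is strictly increasing for $t<0$ and strictly decreasing for $t>0$. So the arc contains exactly two solutions for each $\lambda$ slightly below $\Lambda$.

By compactness and uniqueness at $\Lambda$, *all* solutions with $\lambda$ close to $\Lambda$ lie on this arc. This completes the proof of (b). ∎

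## 5. Sharpness in convex domains

Let $\Omega$ be convex. Choose coordinates and constants so that $B_{4\delta}\subset\Omega\subset B_D$, with both balls centred at $0$.

**Lemma 5.1.** *Every solution satisfies $\lambda\int_\Omega F(u)\le C$.*

*Proof.* Put $a=\inf_\Omega u/d^s$. By (2.3), (G1) and Lemma 3.2,
$$a\ge c\lambda\int_\Omega F(u)\,d^s\ge c\lambda\int_\Omega F(u).$$
So it suffices to bound $a$, and we may assume $a\ge1$.

Use setting (−) with $z=0$. Radii $r\ge D$ are good. Small radii are not, since $u^*\to0$ pointwise as $r\to0$. Hence there are a good radius $\bar r>0$ and non-good radii $r_j\uparrow\bar r$. We show that this contradicts Lemma 3.1 if $a$ is large.

**Step 1.** *For $r=r_j$ with $j$ large, and all $y$ with $r<|y|\le2D$ and $y^*\in\Omega$,*
$$u^*(y)\ge ca\,d(y^*)^s,\qquad u^*(y)^{-q}\le C\,d(y^*)^{-2s}. \tag{5.1}$$

If $\bar r\ge\delta$, then $k(y)\ge c$, and (5.1) follows from $u\ge ad^s$, $u\ge\bar u$ and (2.3).

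Suppose $\bar r<\delta$, and first take $r=\bar r$. Then $u^*\ge u\ge a\delta^s$ on $\{\bar r\le|y|\le3\delta\}$. Also $Lu^*\ge0$ on $\Sigma$ by (3.1). Fix smooth functions $0\le\zeta_1,\zeta_2\le1$ such that:

- $\zeta_1\not\equiv0$ has compact support in $\{\delta<|y|<2\delta\}$;
- $\zeta_2$ has compact support in $\{2\delta<|y|<3D\}$ and equals $1$ on $\{3\delta\le|y|\le2D\}$.

On $\operatorname{supp}\zeta_2$ we have $L\zeta_1\le-c$. Hence $L(\zeta_1+c'\zeta_2)\le0$ there, for a fixed small $c'>0$. Lemma 2.1 gives $u^*\ge a\delta^s(\zeta_1+c'\zeta_2)$.

Thus $u^*\ge ca$ on $\{r\le|y|\le2D\}$ when $r=\bar r$. By continuity the same holds, with $c/2$, for $r$ near $\bar r$. This implies (5.1).

**Step 2.** Let $x$ be the minimum point for $r=r_j$. Then $u(x)>0$, so $x\in\Omega$, and $x^*\in\Omega$ by convexity. Let $\xi\in\partial\Omega$ lie on the ray from $0$ through $x$, and put $\tau=\omega(\xi)\in(0,1)$. Then
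$$\omega(x)\le\tau,\qquad 2\delta\tau\le|\xi|-r\le D\tau.$$
Concavity of $d$ on $\overline\Omega$ gives $d(t\xi)\ge4\delta(1-t)$ for $0\le t\le1$. Hence $d(x^*)\ge2\delta\tau$ and $d(\xi^*)\ge4\delta\tau$. By (5.1) and $1-k^\theta\le C\omega$,
$$\mathrm{Loss}\le C\omega(x)\tau^{-2s}\le C\omega(x)\tau^{-1-s}.$$

Let $H=B_{\delta\tau}(\xi)\setminus\Omega$. By convexity $H$ contains half of this ball, so $|H|\ge c\tau^N$. For $y\in H$,
$$r<|y|\le2D,\qquad|y|^2-r^2\ge3\delta^2\tau,\qquad|x-y|\le2D\tau.$$
Also $|y^*-\xi^*|\le|y-\xi|$, so $d(y^*)\ge3\delta\tau$. On $H$, (5.1) and (3.2) therefore give
$$w=u^*\ge ca\tau^s,\qquad K_{N+2s}(x,y)\ge c\,\omega(x)\tau^{-N-2s-1}.$$
Integrating over $H$, we find
$$\mathrm{Gain}-\mathrm{Loss}\ge(ca-C)\,\omega(x)\tau^{-1-s}.$$
If $ca-C\ge1$, this contradicts Lemma 3.1. Hence $a$ is bounded by a constant independent of $u$ and $\lambda$. ∎

**Proof of (d).** Put $f=\lambda F(u)$, so that $\|f\|_1\le C$. We have $u\le\bar u+CI_\sigma f$, and $I_\sigma$ maps $L^1$ to weak $L^{N/\sigma}$. Hence $|\{u>t\}|\le Ct^{-N/\sigma}$. Since $p>N/\sigma$,
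$$\int u^p=p\int_0^Mt^{p-1}|\{u>t\}|\,dt\le CM^{p-N/\sigma}.$$
Split the integral defining $W(u)$ at distance $\ell=M^{-1/\sigma}$. This gives
$$W(u)\le CM^p\ell^{N-\mu}+C\ell^{-\mu}M^{p-N/\sigma}\le CM^{N/\sigma}.$$
Thus $\|f\|_\infty\le C\Theta M^{N/\sigma}$. Splitting $I_\sigma f$ at distance $\|f\|_\infty^{-1/N}$ gives $I_\sigma f\le C\|f\|_\infty^{\sigma/N}$. Therefore
$$M\le\|\bar u\|_\infty+C\Theta^{\sigma/N}M.$$
If $M\ge2\|\bar u\|_\infty$, we conclude that $\Theta\ge c$.

If $M<2\|\bar u\|_\infty$, then (2.4) shows that the corresponding solution of (4.1) satisfies $0\le g_\lambda\le g\le C$. By Lemma 4.1,
$$\|g-g_\lambda\|\le C\lambda\|g-g_\lambda\|.$$
If $u$ is not minimal, this forces $\lambda\ge c$. Again $\Theta\ge\lambda\|\bar u\|_\infty^{p-1}\ge c$.

In both cases $M\ge c\lambda^{-1/(p-1)}$. This completes the proof of the Theorem. ∎
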